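\documentclass[11pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\na}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ind}{\operatorname{Ind}}

\begin{document}
\title{\textbf{A barrier construction of Allen-Cahn solutions on complete manifolds of finite volume}}
\author{Claude}
\date{Autonomous unpublished manuscript}
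\maketitle

\begin{abstract}
\noindent
Dey proved that on a complete Riemannian manifold of finite volume the equation
$-\ve^2\Delta u+W'(u)=0$ has, for every small $\ve>0$, a solution of Morse index at most one, whose total energy is bounded above and whose energy in a fixed bounded set is bounded below, uniformly in $\ve$. We give a short proof of this theorem. On a large ball we choose a smallest stable solution $b$ among those which have small energy and are mostly positive near a given point. Either $b$ has the required properties, or a mountain pass solution lying below $b$ has them. The lower bound for the energy comes from the symmetry $u\mapsto -u$.
\end{abstract}

\section{Introduction}

The min-max theory of Almgren \cite{Alm}, Pitts \cite{Pit} and Schoen-Simon \cite{SS} produces a minimal hypersurface in any closed Riemannian manifold of dimension at least three. In a non-compact manifold the construction can fail, because the area may escape to infinity. Gromov \cite{Gro} showed that a complete non-compact manifold without minimal hypersurfaces of finite area has singular mean convex foliations on all its compact domains. Montezuma \cite{Mon} obtained a minimal hypersurface in the presence of a bounded, strictly mean concave domain. Chambers and Liokumovich \cite{CL} proved that finiteness of the volume is sufficient for existence, and Song \cite{Song} derived this result from a local form of Gromov's theorem. For hypersurfaces of prescribed mean curvature, we refer to Stryker \cite{Str} and to the recent work of Chambers, Dey, Liokumovich, Zhou and Zhu \cite{CDLZZ}.

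A parallel theory is based on the Allen-Cahn equation and its energy,
\[
AC_\ve(u):=-\ve^2\Delta u+W'(u)=0,\qquad
E_\ve(u)=\int_M \ve\frac{|\na u|^2}{2}+\frac{W(u)}{\ve},
\]
where $W$ is an even double well potential. By the works of Hutchinson-Tonegawa \cite{HT}, Tonegawa-Wickramasekera \cite{TW} and Guaraco \cite{G}, the energy of solutions with bounded energy and Morse index concentrates on a minimal hypersurface as $\ve\to0$. Guaraco \cite{G} constructed such solutions on closed manifolds, and Dey \cite{Dey} constructed them on manifolds of finite volume. The purpose of this article is to give a short proof of Dey's theorem. As usual, manifolds are assumed to be connected.

\begin{thm}[{\cite[Theorem 1.1]{Dey}}]\label{t.main}
Suppose $M^{n+1}$, $n+1\geq3$, is a complete Riemannian manifold with $\vol(M)<\infty$. There exist a good set $U\subset M$ (see Section \ref{s.good}) and constants $\ve_0,\eta,\La>0$, depending only on $M$ and $W$, with the following property. For every $0<\ve\leq\ve_0$ there is a smooth function $u_\ve:M\to(-1,1)$ such that
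\[
AC_\ve(u_\ve)=0,\qquad \ind(u_\ve)\leq1,\qquad
\eta\leq E_\ve(u_\ve,U)\leq E_\ve(u_\ve)\leq\La .
\]
In particular, $0<\liminf_{\ve\to0^+}E_\ve(u_\ve,U)\leq\limsup_{\ve\to0^+}E_\ve(u_\ve)<\infty$.
\end{thm}

Letting $\ve\to0$, one recovers the theorem of Chambers-Liokumovich and Song; see \cite[Section 5]{Dey}.

The difficulty in Theorem \ref{t.main} is the lower bound on $U$. In \cite{Dey}, following \cite{CL}, it is obtained by showing that every admissible path contains a function which has energy at least the min-max value and a definite amount of energy in $U$. This requires the approximation of paths by nested paths and several deformations of them, after which a localized min-max theorem and generic metrics are used. Our argument uses none of these steps, and compares solutions with one another instead.

Fix a small ball $B$. A function of small energy is either mostly positive or mostly negative on $B$. On a large ball, with boundary value $-1$, we choose a smallest stable solution $b$ which has small energy and is mostly positive on $B$. If $b$ has a definite amount of energy in $U$, we are done. Otherwise, the minimality of $b$ implies that every solution $w$ with little energy in $U$ satisfies $w\geq b$ or $-w\geq b$. The mountain pass theorem gives a solution $u\leq b$ different from $-1$ and $b$. If $u$ had little energy in $U$, then $u\leq b\leq-u$, and so $u\leq0$. But a non-positive solution is constant, which leads to a contradiction.

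The closest antecedent of this argument is Song's proof of \cite[Theorem 2.1]{Song}, which builds on \cite{Gro}. Song performs the min-max inside a region of least volume which contains a given domain and is bounded by stable minimal hypersurfaces. If the resulting hypersurface missed the domain, cutting along it would contradict the choice of the region. The function $b$ is our substitute for this region, and the comparison with $-u$ is our substitute for cutting. The idea of playing a small boundary $\del U$ against an isoperimetric inequality is taken from \cite{CL}. Variational methods between sub- and supersolutions are classical \cite{Hof}, \cite[Section I.2]{Stru}. The ordering of Allen-Cahn solutions and changes of sign are also used in Hiesmayr's Frankel theorem \cite{Hie}. The only critical point theorem we need is the mountain pass theorem with its usual index bound.

\section{Notation and Preliminaries}

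\subsection{Notation}
\begin{itemize}
\item $\cH^n$ : the $n$-dimensional Hausdorff measure.
\item $d_p=d(\cdot,p)$ and $B(p,r)=\{d_p<r\}$.
\item $e_\ve(u)=\frac{\ve}{2}|\na u|^2+\frac1\ve W(u)$ and $E_\ve(u,S)=\int_Se_\ve(u)$.
\item $Q_u(\xi)=\int\ve|\na\xi|^2+\frac1\ve W''(u)\xi^2$ : the second variation of $E_\ve$ at $u$.
\item $t^+=\max\{t,0\}$ and $\theta(t)=\max\{-1,\min\{t,1\}\}$.
\end{itemize}
Inequalities between Sobolev functions hold almost everywhere. We recall that $(u,v)\mapsto\min\{u,v\}$ is continuous in $H^1$, and that $e_\ve(\min\{u,v\})$ equals $e_\ve(u)$ or $e_\ve(v)$ at almost every point.

\subsection{The Allen-Cahn equation}
As in \cite{Dey}, the potential $W\geq0$ is smooth and even, its critical points are $0$ and $\pm1$, and $W(\pm1)=0<W''(\pm1)$. Theorem \ref{t.main} only involves $W|_{[-1,1]}$. We therefore modify $W$ outside $[-1,1]$, keeping it smooth and even, so that $W''(s)$ is positive for $|s|\geq1$ and constant for large $|s|$. Then $W$ grows quadratically, $W''$ and $W'''$ are bounded, and
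\begin{equation}\label{e.sign}
(s+1)W'(s)>0\quad\text{for all } s<0,\ s\neq-1 .
\end{equation}
We set
\[
\kappa=\tfrac12+\max_{[-1,1]}W,\qquad L=1+4\sup|W''|+\sup|W'''| .
\]
For $t\geq0$, the quantity $|W'(s+t)-W'(s)-W''(s)t|$ is at most $\frac12t^2\sup|W'''|$, and also at most $2t\sup|W''|$. Using the first bound for $t\leq1$ and the second for $t\geq1$, we get
\begin{equation}\label{e.taylor}
W'(s+t)-W'(s)+\frac{Lt^2}{1+t}\geq W''(s)t+\frac{t^2}{1+t}\qquad(s\in\bbr,\ t\geq0).
\end{equation}

If $u$ is a bounded solution of $AC_\ve(u)=0$ on an open set $\Om\subset M$, its \emph{Morse index} $\ind(u)$ is the largest dimension of a subspace of $C_c^\infty(\Om)$, or equivalently of $H^1_0(\Om)$, on which $Q_u$ is negative definite. (By completeness, $H^1_0(M)=H^1(M)$.) The solution is \emph{stable} if $\ind(u)=0$.

\subsection{The mountain pass theorem}
We will use the following standard theorem, which is also the one used for closed manifolds in \cite[Section 4]{G}.

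\begin{thm}[\cite{LS}, {\cite[Chapter 10]{Gho}}]\label{t.mp}
Let $J$ be a $C^2$ functional on a Hilbert space. Assume that $J''$ is Fredholm at every critical point, and that $J$ satisfies the Palais-Smale condition: every sequence along which $J$ is bounded and $J'\to0$ has a convergent subsequence. Given two points $v_0,v_1$, let
\[
c=\inf_\zeta\max_{t\in[0,1]}J(\zeta(t)),
\]
where $\zeta$ runs over the continuous paths from $v_0$ to $v_1$. If $c>\max\{J(v_0),J(v_1)\}$, then $J$ has a critical point at level $c$ of Morse index at most one.
\end{thm}

\subsection{Good sets}\label{s.good}
Let $U\subset M$ be a bounded open set with smooth, possibly empty, boundary. Consider the $L^1$-continuous paths $\{\Gamma(t)\}_{t\in[0,1]}$ of sets of finite perimeter in $U$ with $\Gamma(0)=\emptyset$ and $\Gamma(1)=U$. (These are the paths of top-dimensional mod $2$ chains which are continuous in the flat topology.) The \emph{width} $\mathbb{W}(U)$ is the infimum, over such paths, of the supremum in $t$ of the perimeter of $\Gamma(t)$ in $U$. Following \cite{CL,Dey}, we call $U$ a \emph{good set} if $\mathbb{W}(U)>4\cH^n(\del U)$.

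\section{The choice of the good set}

Fix $p\in M$ and a ball $B$ centered at $p$, of radius smaller than the injectivity radius at $p$. Writing $f_B$ for the average of $f$ over $B$, we have the Poincar\'e inequality
\begin{equation}\label{e.poincare}
\int_B|f-f_B|\leq C_B\int_B|Df|\qquad\text{for all } f\in BV(B).
\end{equation}
We measure the sign of a function $u$ on $B$ by
\[
m(u)=\frac1{\vol(B)}\int_BG(u),\qquad\text{where}\quad
G(s)=\frac{\int_0^{\theta(s)}\sqrt W}{\int_0^1\sqrt W}.
\]
The function $G$ is $C^1$, Lipschitz, odd and non-decreasing, with $|G|\leq1$ and $G(\pm1)=\pm1$. Hence $m$ is continuous on $L^1(B)$, and
\begin{equation}\label{e.m}
m(\pm1)=\pm1,\qquad m(-u)=-m(u),\qquad m(\min\{u,v\})\geq m(u)+m(v)-1 .
\end{equation}
The next lemma is a form of the isoperimetric inequality; compare \cite{Mod,G}.

\begin{lem}\label{l.gap}
There exists $\eta>0$, depending only on $B$ and $W$, such that for all $0<\ve\leq1$ and $u\in H^1(B)$,
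\[
E_\ve(u,B)\leq4\eta\quad\Longrightarrow\quad|m(u)|>\tfrac12 .
\]
\end{lem}
\begin{proof}
Since $W$ is positive on the compact set $\{|G|\leq3/4\}$, there is $C>0$ such that $3/4\leq|G(s)|+CW(s)$ for all $s\in\bbr$. Moreover, $W(u)\leq e_\ve(u)$ and $|\na G(u)|\leq C'\sqrt{W(u)}\,|\na u|\leq C'e_\ve(u)$. Averaging over $B$ and applying \eqref{e.poincare} to $G(u)$, we obtain
\[
\tfrac34\leq|m(u)|+C''E_\ve(u,B),
\]
with $C''$ depending only on $B$ and $W$. Take $\eta=1/(20C'')$.
\end{proof}

\begin{lem}\label{l.good}
There exists a good set $U$ such that $B\subset\subset U$ and $2\kappa\cH^n(\del U)<\eta$.
\end{lem}
\begin{proof}
We argue as in \cite{CL}. Smoothing $d_p$ gives a smooth proper function $f:M\to[0,\infty)$ with $|\na f|\leq2$ \cite{GW}. By the co-area formula, $\int_0^\infty\cH^n(f^{-1}(t))\,dt\leq2\vol(M)<\infty$. By Sard's theorem, there are regular values $t_i\to\infty$ such that $U_i=\{f<t_i\}$ satisfies $\cH^n(\del U_i)\to0$. For large $i$ we have $B\subset\subset U_i$. Every path from $\emptyset$ to $U_i$ then passes through a set which contains exactly half of the volume of $B$. Applying \eqref{e.poincare} to its characteristic function gives $\mathbb{W}(U_i)\geq\vol(B)/(2C_B)$. So we can take $U=U_i$ with $i$ large.
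\end{proof}

We fix this set $U$, and $R>0$ such that $U\subset\subset B(p,R)$.

\begin{lem}\label{l.path}
There exist $\ve_0\in(0,1]$ and $\La_0>0$ such that for each $0<\ve\leq\ve_0$ there are Lipschitz functions $\gamma_t:M\to[-1,1]$, $t\in[0,1]$, with the following properties.
\begin{itemize}
\item[(i)] $\gamma_t=-1$ outside $U$, and $t\mapsto\gamma_t+1$ is continuous in $H^1(M)$.
\item[(ii)] $\gamma_0\equiv-1$, and $E_\ve(\gamma_t)\leq\La_0$ for all $t$.
\item[(iii)] The function $\vp=\gamma_1$ equals $1$ on $B$, and $E_\ve(\vp)\leq\eta$.
\end{itemize}
\end{lem}
\begin{proof}
If $f$ is $1$-Lipschitz, then $e_\ve(\theta(f/\ve))$ is at most $\kappa/\ve$, and it vanishes almost everywhere outside $\{|f|<\ve\}$. Let
\[
\vp=\theta\Big(\frac{d(\cdot,M\setminus U)-\ve}{\ve}\Big),
\]
with $\vp\equiv1$ if $U=M$. The volume of $\{0<d(\cdot,M\setminus U)<2\ve\}$ is $2\ve\cH^n(\del U)+o(\ve)$. By Lemma \ref{l.good}, $\vp$ satisfies (iii) for all small $\ve$.

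By completeness, every $x\in B(p,R)$ is of the form $\exp_p(y)$ with $|y|=d_p(x)$. The Jacobian of $\exp_p$ is bounded on $\{|y|\leq R\}$, so there is a constant $A$ such that
\begin{equation}\label{e.annulus}
\vol\big(B(p,R)\cap\{s\leq d_p\leq s'\}\big)\leq A(s'-s)\qquad\text{for all } s\leq s'.
\end{equation}
Let $\psi_r=\theta((r-d_p)/\ve)$ for $r\in[-1,R+1]$. Then $\psi_{-1}\equiv-1$, $\psi_{R+1}=1$ on $U$, and $E_\ve(\psi_r,U)\leq2\kappa A$. The map $r\mapsto\psi_r$ is continuous in $H^1(B(p,R))$, since by \eqref{e.annulus} the gradients of $\psi_r$ and $\psi_{r'}$ agree in $B(p,R)$ outside a set of volume at most $2A|r-r'|$. We take $\gamma_t=\min\{\vp,\psi_{(R+2)t-1}\}$ and $\La_0=\eta+2\kappa A$.
\end{proof}

\section{A stable barrier}

Fix $0<\ve\leq\ve_0$ and a ball $\Om=B(p,j)$ with $j>R$; the case $\Om=M$ is allowed. We write $E=E_\ve$, with $E(u)=E(u,\Om)$, and work in the affine Hilbert space
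\[
X=-1+H^1_0(\Om).
\]
The energy $E$ is coercive on $X$, and $H^1_0(\Om)$ embeds compactly in $L^2(\Om)$. By a \emph{solution} we mean a function $w\in H^1(\Om)$ with $|w|\leq1$ which satisfies $AC_\ve(w)=0$ weakly in $\Om$. No boundary condition is imposed. Thus $1$ is a solution, and $-w$ is a solution whenever $w$ is.

Let $w\in H^1(\Om)$ with $|w|\leq1$. For every $v\in X$ we have $0\leq(v-w)^+\leq(v+1)^+$. Hence $(v-w)^+\in H^1_0(\Om)$ and $\min\{v,w\}\in X$. By Lemma \ref{l.path},
\begin{equation}\label{e.cut}
E(\min\{w,\gamma_t\})\leq E(w,U)+E(\gamma_t)\qquad\text{and}\qquad m(\min\{w,\vp\})=m(w).
\end{equation}

\begin{lem}\label{l.sign}
Suppose $v\in X$ satisfies $AC_\ve(v)=0$ weakly. Then $v\geq-1$. If in addition $v\leq0$, then $v\equiv-1$ or $v\equiv0$.
\end{lem}
\begin{proof}
Test the equation with $\xi=\min\{v+1,0\}$ for the first assertion and with $\xi=v+1$ for the second. In both cases $\int_\Om\ve^2|\na\xi|^2+W'(v)\xi=0$, and both terms of the integrand are non-negative by \eqref{e.sign}. So both vanish. The assertions follow from \eqref{e.sign} and the connectedness of $\Om$.
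\end{proof}

We define
\[
\cS=\{v\in X:\ v\text{ is a stable solution},\ m(v)\geq0,\ E(v)\leq3\eta\}.
\]

\begin{lem}\label{l.descent}
Let $w_1,w_2$ be solutions with $m(w_i)\geq0$ and $E(w_i,U)\leq\eta$ for $i=1,2$. Then there exists $v\in\cS$ such that $v\leq\min\{w_1,w_2\}$.
\end{lem}
\begin{proof}
By Lemma \ref{l.gap}, $m(w_i)>1/2$. By \eqref{e.m} and \eqref{e.cut}, the function $v_0=\min\{w_1,w_2,\vp\}\in X$ satisfies $m(v_0)>0$ and $E(v_0)\leq3\eta$. The functional
\[
I(v)=E(v)+\frac L{2\ve}\sum_{i=1}^2\int_\Om\big((v-w_i)^+\big)^2
\]
is coercive and weakly lower semicontinuous, so it has a minimizer $v$ on the weakly closed set $X\cap\{m\geq0\}$. Since
\[
E(v)\leq I(v)\leq I(v_0)=E(v_0)\leq3\eta,
\]
Lemma \ref{l.gap} gives $m(v)>1/2$. Therefore $v$ is a local minimizer of $I$ in $X$, and
\[
AC_\ve(v)+L(v-w_1)^++L(v-w_2)^+=0 .
\]
We subtract $AC_\ve(w_i)=0$ and test with $\xi=(v-w_i)^+$. Dropping a non-negative term, we get
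\[
0\geq\int_\Om\ve^2|\na\xi|^2+\big(W'(v)-W'(w_i)\big)\xi+L\xi^2\geq\int_\Om\xi^2 .
\]
Thus $v\leq w_i\leq1$ for $i=1,2$. Consequently $AC_\ve(v)=0$, and $v\geq-1$ by Lemma \ref{l.sign}. Finally, if $\xi\in H^1_0(\Om)$ and $t>0$ is small, then
\[
E(v-t|\xi|)=I(v-t|\xi|)\geq I(v)=E(v).
\]
Since $v$ is a critical point of $E$, this implies $Q_v(\xi)=Q_v(|\xi|)\geq0$. So $v\in\cS$.
\end{proof}

\begin{pro}\label{p.barrier}
There exists $b\in\cS$ with the following property. If $E(b,U)\leq\eta$, then every solution $w$ with $E(w,U)\leq\eta$ satisfies $w\geq b$ or $-w\geq b$.
\end{pro}
\begin{proof}
Lemma \ref{l.descent} with $w_1=w_2=1$ shows that $\cS\neq\emptyset$. Every sequence in $\cS$ has a subsequence which converges weakly in $X$, strongly in $L^2(\Om)$ and almost everywhere. The limit belongs to $\cS$, by dominated convergence and the lower semicontinuity of $E$. Hence there is $b\in\cS$ which minimizes $\int_\Om v$ among all $v\in\cS$.

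Suppose $E(b,U)\leq\eta$, and let $w$ be as in the statement. Replacing $w$ by $-w$ if necessary, we can assume that $m(w)\geq0$. By Lemma \ref{l.descent}, there is $v\in\cS$ with $v\leq\min\{b,w\}$. The choice of $b$ forces $v=b$. Hence $b\leq w$.
\end{proof}

\section{Proof of Theorem \ref{t.main}}

We keep the notation of the previous section and set $\La=\La_0+3\eta$. Note that $\eta$ and $\La$ do not depend on $\ve$ or $\Om$.

\begin{pro}\label{p.mp}
Suppose $b\in\cS$ and $E(b,U)\leq\eta$. Then there is a solution $u\in X$ such that $u\leq b$, $\ind(u)\leq1$ and $4\eta\leq E(u)\leq\La$.
\end{pro}
\begin{proof}
Let $P:\bbr\to[0,\infty)$ be given by $P(0)=0$ and $P'(t)=L(t^+)^2/(1+t^+)$. Then $P$ is $C^2$, $P''$ is bounded, and $P,P',P''$ vanish on $(-\infty,0]$. For $v\in X$ we define
\[
J(v)=E(v)+\frac1\ve\int_\Om P(v-b).
\]
The function $s\mapsto W(s)+P(s-b(x))$ has a continuous second derivative, bounded uniformly in $x$ and $s$. Since $H^1_0(\Om)\subset L^q(\Om)$ for some $q>2$, the functional $J$ is $C^2$. By Rellich's theorem, the gradient of $J$ differs from $\ve$ times the identity by a compact map, and its Hessian at any point differs from $\ve$ times the identity by a compact operator. As $J\geq E$ is coercive, $J$ satisfies the Palais-Smale condition, and $J''$ is Fredholm.

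The path $t\mapsto\min\{b,\gamma_t\}$ joins $v_0=-1$ to $v_1=\min\{b,\vp\}$ in $X$, and $J=E$ along it. By \eqref{e.cut}, we have $J(v_0)=0$ and $J(v_1)\leq2\eta$, and $J\leq\La$ along the whole path. On the other hand, $m(v_0)=-1$ and $m(v_1)=m(b)\geq0$. So every path from $v_0$ to $v_1$ meets $\{m=0\}$, where $J\geq E>4\eta$ by Lemma \ref{l.gap}. Theorem \ref{t.mp} gives a critical point $u\in X$ of $J$, of Morse index at most one, with $4\eta\leq J(u)\leq\La$. It satisfies
\[
AC_\ve(u)+P'(u-b)=0 .
\]
We subtract $AC_\ve(b)=0$ and test with $\xi=(u-b)^+$. By \eqref{e.taylor},
\[
0=\int_\Om\ve^2|\na\xi|^2+\Big(W'(b+\xi)-W'(b)+\frac{L\xi^2}{1+\xi}\Big)\xi
\geq\ve Q_b(\xi)+\int_\Om\frac{\xi^3}{1+\xi}.
\]
Since $b$ is stable, $\xi=0$, that is, $u\leq b$. It follows that $AC_\ve(u)=0$, $J(u)=E(u)$ and $J''(u)=Q_u$. By Lemma \ref{l.sign}, $u\geq-1$.
\end{proof}

\begin{thm}\label{t.ball}
There is a solution $u\in X$ such that $\ind(u)\leq1$ and $\eta<E(u,U)\leq E(u)\leq\La$.
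\end{thm}
\begin{proof}
Let $b$ be given by Proposition \ref{p.barrier}. If $E(b,U)>\eta$, we take $u=b$. Otherwise, let $u\leq b$ be given by Proposition \ref{p.mp}, and assume by contradiction that $E(u,U)\leq\eta$. By Proposition \ref{p.barrier}, $u\geq b$ or $-u\geq b$.

In the first case $u=b$, which is impossible since $E(b)\leq3\eta<E(u)$. In the second case $u\leq b\leq-u$, so $u\leq0$. By Lemma \ref{l.sign}, $u\equiv-1$ or $u\equiv0$. But $E(u)\geq4\eta$ rules out $u\equiv-1$, and Lemma \ref{l.gap} rules out $u\equiv0$, because $E(u,B)\leq\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Fix $0<\ve\leq\ve_0$. For each integer $j>R$, let $u_j$ be the solution on $B(p,j)$ given by Theorem \ref{t.ball}. Since $|u_j|\leq1$, interior elliptic estimates show that a subsequence converges in $C^\infty_{\mathrm{loc}}(M)$ to a function $u_\ve:M\to[-1,1]$ with $AC_\ve(u_\ve)=0$. We have $E_\ve(u_\ve,U)\geq\eta$ because $U$ is bounded, and $E_\ve(u_\ve)\leq\La$ by Fatou's lemma. If $Q_{u_\ve}$ were negative definite on a two-dimensional subspace of $C_c^\infty(M)$, the same would be true of $Q_{u_j}$ for large $j$ in the subsequence. Hence $\ind(u_\ve)\leq1$. Finally, $u_\ve\not\equiv\pm1$ since its energy is positive, so $|u_\ve|<1$ by the strong maximum principle.
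\end{proof}

\begin{rmk}
The hypothesis $\vol(M)<\infty$ was used only to find the sets $U_i$ in Lemma \ref{l.good}. So the proof also covers the extension mentioned in \cite{Dey}, in which $M$ is only assumed to contain an increasing sequence of non-empty bounded open sets $U_i$, with smooth boundaries, such that $\cH^n(\del U_i)\to0$. It suffices to choose $B\subset\subset U_1$. The proof also applies without change when $n+1=2$.
\end{rmk}

\begin{thebibliography}{CDLZZ26}

\bibitem[Alm65]{Alm} F. Almgren, \emph{The theory of varifolds}, mimeographed notes, Princeton, 1965.

\bibitem[CDLZZ26]{CDLZZ} G. R. Chambers, A. Dey, Y. Liokumovich, X. Zhou and J. J. Zhu, \emph{On the existence of PMC hypersurfaces in complete manifolds of finite volume}, arXiv:2611.31623.

\bibitem[CL20]{CL} G. R. Chambers and Y. Liokumovich, \emph{Existence of minimal hypersurfaces in complete manifolds of finite volume}, Invent. Math. \textbf{219} (2020), 179--217.

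\bibitem[Dey21]{Dey} A. Dey, \emph{The Allen-Cahn equation on the complete Riemannian manifolds of finite volume}, arXiv:2101.07475.

\bibitem[Gho93]{Gho} N. Ghoussoub, \emph{Duality and perturbation methods in critical point theory}, Cambridge Tracts in Mathematics 107, Cambridge University Press, 1993.

\bibitem[Gro14]{Gro} M. Gromov, \emph{Plateau-Stein manifolds}, Cent. Eur. J. Math. \textbf{12} (2014), 923--951.

\bibitem[Gua18]{G} M. A. M. Guaraco, \emph{Min-max for phase transitions and the existence of embedded minimal hypersurfaces}, J. Differential Geom. \textbf{108} (2018), 91--133.

\bibitem[GW79]{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{12} (1979), 47--84.

\bibitem[Hie20]{Hie} F. Hiesmayr, \emph{Rigidity of low index solutions on $S^3$ via a Frankel theorem for the Allen-Cahn equation}, arXiv:2007.08701.

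\bibitem[Hof82]{Hof} H. Hofer, \emph{Variational and topological methods in partially ordered Hilbert spaces}, Math. Ann. \textbf{261} (1982), 493--514.

\bibitem[HT00]{HT} J. E. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals-Cahn-Hilliard theory}, Calc. Var. Partial Differential Equations \textbf{10} (2000), 49--84.

\bibitem[LS88]{LS} A. C. Lazer and S. Solimini, \emph{Nontrivial solutions of operator equations and Morse indices of critical points of min-max type}, Nonlinear Anal. \textbf{12} (1988), 761--775.

\bibitem[Mod87]{Mod} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. \textbf{98} (1987), 123--142.

\bibitem[Mon16]{Mon} R. Montezuma, \emph{Min-max minimal hypersurfaces in non-compact manifolds}, J. Differential Geom. \textbf{103} (2016), 475--519.

\bibitem[Pit81]{Pit} J. T. Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Mathematical Notes 27, Princeton University Press, 1981.

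\bibitem[Son23]{Song} A. Song, \emph{A dichotomy for minimal hypersurfaces in manifolds thick at infinity}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023); arXiv:1902.06767.

\bibitem[SS81]{SS} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. \textbf{34} (1981), 741--797.

\bibitem[Str08]{Stru} M. Struwe, \emph{Variational methods}, fourth edition, Springer, 2008.

\bibitem[Str24]{Str} D. Stryker, \emph{Min-max construction of prescribed mean curvature hypersurfaces in noncompact manifolds}, arXiv:2409.07330.

\bibitem[TW12]{TW} Y. Tonegawa and N. Wickramasekera, \emph{Stable phase interfaces in the van der Waals-Cahn-Hilliard theory}, J. Reine Angew. Math. \textbf{668} (2012), 191--210.

\end{thebibliography}
\end{document}
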